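\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\bK}{\mathbf K}
\newcommand{\fs}{\mathfrak s}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\title{Large deviations for the random convex hull peeling:\\ onions with few layers are hollow}
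\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a large deviation principle for the whole convex hull peeling of a Poisson point process of intensity $\la\to\infty$, in any convex body and any dimension $d\ge2$. The speed is $\la$. The rate function is a local, affinely invariant integral of the curvature and the velocity of the layers, and it charges exactly the motions that are faster than the limit flow of Calder and Smart. For uniform samples, we deduce that the probability of having fewer layers than usual has a positive exponential rate, which is smallest for ellipsoids. We also show that a sample conditioned on this event has a macroscopic hole: its last layer encloses an empty polytope of volume of order one.
\end{abstract}

\section{Introduction}
\subsection{Context}

For a finite set $X\subset\R^d$, let $\conv_1(X)=\conv(X)$ and $\conv_{n+1}(X)=\conv(X\cap\inte\conv_n(X))$. The points of $X$ on the boundary of $\conv_n(X)$ form the $n$-th \emph{layer} of $X$. Barnett \cite{Bar} proposed this decomposition, the convex hull peeling, as a multivariate substitute for order statistics.

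Let $\cP_\la$ be a Poisson point process with intensity $\la f(z)\dd z$ in a convex body $K$, where $f$ is continuous and positive on $K$. Its typical peeling has been studied at two scales. Calka and Quilan \cite{CQ,CQ2} obtained moment asymptotics and central limit theorems for each fixed layer, in the ball and in simple polytopes. At the global scale, Dalal \cite{Dal} showed that the mean number of layers has order $\la^{2/(d+1)}$, and Calder and Smart \cite[Theorem 1.2]{CS} found the limit shape. They proved that the number $h_\la(z)$ of hulls $\conv_n(\cP_\la)$ whose interior contains $z$ satisfies
\begin{equation}\label{eq:CS}
\sup_K\big|\la^{-\frac2{d+1}}h_\la-\alpha h\big|\longrightarrow0\quad\text{in probability}.
\end{equation}
Here $\alpha>0$ depends only on $d$, and $h$ is the viscosity solution of
\begin{equation}\label{eq:pde}
F(Dh,D^2h)=f^2\ \text{ in }\inte K,\qquad h=0\ \text{ on }\partial K,
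\end{equation}
where $F(p,A)$ is $|p|^2$ times the product of the positive parts of the eigenvalues of the form $-A$ restricted to $p^\perp$. Their bound on the probability of a fixed deviation in \eqref{eq:CS} is $\exp(-c\la^{1/(3(d+1))}/\log^2\la)$.

We ask how likely it is that the peeling follows another shape, and what the sample then looks like. The extreme case is Sylvester's problem on the probability that there is a single layer. B\'ar\'any found its exponential asymptotics and the conditioned limit shape in the plane \cite{B99}, and its order in every dimension \cite{B01}. Bates and Sen \cite{BS} treat planar convex chains with a general density, and the preprint \cite{Ell} shows that ellipsoids maximize the probability of convex position. We know of no large deviation principle for the full peeling.

Problems of this type have been solved for other random structures. For the longest increasing subsequence, which counts the layers of another peeling procedure, the lower tail was computed in \cite{DZ,Sep}. Without an exact formula, existence of a volume-order rate is already delicate. In first-passage percolation it is due to Basu, Ganguly and Sly \cite{BGS}, and Verges \cite{Ver} obtained a large deviation principle for the whole metric. Our division into local cells follows the general scheme of these two works. An additional difficulty here is that the shape of a cell depends on the curvature of the layers, which are arbitrary convex surfaces.

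\subsection{Model}

Throughout, $d\ge2$, $|A|$ is the Lebesgue measure of a set $A$, $\B^d$ is the unit ball, $L_\la$ is the number of layers of $\cP_\la$, and
\[
m=d-1,\qquad \ga=\frac2{d+1},\qquad \rho=\frac1\alpha .
\]
Note that $1-\ga=m\ga/2=(d-1)/(d+1)$.

An \emph{onion} is a nonincreasing family $\bK=(K_t)_{t>0}$ of compact convex subsets of $K$, possibly empty. We put $K_0=K$ and $K_\infty=\bigcap_tK_t$. The \emph{lifetime} of $\bK$ is $\zeta=\zeta(\bK)=\sup\{t:|K_t|>0\}\in[0,\infty]$. We use the distance
\[
\mathsf d(\bK,\bK')=\int_0^\infty e^{-t}|K_t\triangle K'_t|\dd t
\]
and identify onions at distance zero. The resulting space is compact, by Blaschke's selection theorem applied at rational times. If $\bK^k\to\bK$ and $t$ is a continuity point of $t\mapsto|K_t|$, then $|K^k_t\triangle K_t|\to0$ by monotonicity. If moreover $t<\zeta$, then $K^k_t\to K_t$ in Hausdorff distance. The sample defines the random onion
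\[
\bK^\la=(K^\la_t)_{t>0},\qquad K^\la_t=\conv_{\lfloor t\la^\ga\rfloor+1}(\cP_\la).
\]

For $t<\zeta$ and $z\in\partial K_t$, let $\kappa$ be the Gauss curvature in the sense of Aleksandrov, and let $V=\lim_{s\downarrow0}\operatorname{dist}(z,K_{t+s})/s$ be the inner normal velocity. Both exist almost everywhere, see Section \ref{sec:charts}. By \eqref{eq:CS}, $\bK^\la$ converges to $(\{\alpha h\ge t\})_{t>0}$, and \eqref{eq:pde} is the level set form of the motion $V=\rho f^{-\ga}\kappa^{1/(d+1)}$.

\subsection{Main results}

In Section \ref{sec:parab} we construct a function $\fs:[0,\infty)\to[0,\infty)$ depending only on $d$. It is the entropy per layer of a stack of parabolic layers with prescribed mean spacing. Put $\Theta(a,b)=a\,\fs(b/a)$ and $\Theta(0,b)=0$. The \emph{entropy} and the \emph{cost} of an onion are
\begin{equation}\label{eq:rate}
\cS(\bK)=\int_0^\zeta\!\!\int_{\partial K_t}\Theta\big(f^{1-\ga}\kappa^{\frac1{d+1}},fV\big)\dd S\dd t,
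\qquad I(\bK)=\int_{K\setminus K_\infty}f\dd z-\cS(\bK).
\end{equation}

\begin{thm}\label{thm:ldp}
For every $K$ and $f$, the function $I$ is lower semicontinuous and every Borel set $\mathcal U$ of onions satisfies
\[
-\inf_{\inte\mathcal U}I\le\liminf_{\la\to\infty}\frac1\la\log\P(\bK^\la\in\mathcal U)
\le\limsup_{\la\to\infty}\frac1\la\log\P(\bK^\la\in\mathcal U)\le-\min_{\overline{\mathcal U}}I .
\]
The function $\fs$ is concave, nondecreasing and bounded. Moreover,
\begin{equation}\label{eq:crit}
\fs(\nu)=\nu\quad\text{for }\nu\le\rho,\qquad
0<1-\frac{\fs(\nu)}\nu\le\frac1{\ga^2}\Big(1-\frac\rho\nu\Big)^2\quad\text{for }\nu>\rho .
\end{equation}
\end{thm}

Thus a motion slower than the typical one costs nothing at speed $\la$, while every faster motion has a positive cost. For the next two results we take $f=1$ and write $T_K=\alpha\max h$, so that $\la^{-\ga}L_\la\to T_K$ in probability.

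\begin{thm}\label{thm:layers}
Let $f=1$. For every $T>0$,
\[
\lim_{\la\to\infty}-\frac1\la\log\P(L_\la\le T\la^\ga)=W_K(T):=\min\{I(\bK):\zeta(\bK)\le T\}.
\]
The function $W_K$ is Lipschitz, and $W_K(T)>0$ if and only if $T<T_K$. Furthermore,
\begin{equation}\label{eq:iso}
W_K(T)\ge|K|-\sup_v\int_0^T\Theta\big(d|\B^d|^\ga v(t)^{1-\ga},-v'(t)\big)\dd t,
\end{equation}
where $v$ ranges over the nonincreasing functions from $(0,T)$ to $[0,|K|]$. Equality holds when $K$ is an ellipsoid.
\end{thm}

In a typical sample, the volume of the largest empty convex subset of $K$ tends to zero. One could lower the number of layers without changing this, simply by thinning the sample. Theorem \ref{thm:hole} shows that the conditioned sample behaves differently, even if the number of layers is reduced by only a small fraction.

\begin{thm}\label{thm:hole}
Let $f=1$, $0<T<T_K$ and $n=\lfloor T\la^\ga\rfloor$. There is $c=c(K,T)>0$ such that, for large $\la$ and conditionally on $\{L_\la\le n\}$, the following holds with probability at least $1-\exp(-c\la^{\frac{d-1}{d+1}})$:
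\[
L_\la=n,\qquad|\conv_n(\cP_\la)|\ge c,\qquad
c\le\la^{-\frac{d-1}{d+1}}\#\big(\cP_\la\cap\partial\conv_n(\cP_\la)\big)\le c^{-1}.
\]
In particular, the interior of $\conv_n(\cP_\la)$ is a convex set of volume at least $c$ that contains no point of the sample.
\end{thm}

The proofs rest on the following ideas.
\begin{itemize}
\item In the parabolic model used in \cite{CS,CQ}, an empty corridor makes the peelings on its two sides independent. This gives the function $\fs$ by superadditivity. In projective coordinates, every onion looks like the parabolic model near almost every point of space-time.
\item The probability that a layer lies above a given surface is log-concave in that surface and in the initial one. Averaging over translations then reduces every pair of surfaces to a pair of paraboloids. This turns the law of large numbers \eqref{eq:CS} into the strict inequality in \eqref{eq:crit}.
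\item A perturbation of optimal onions shows that $W_K$ decreases at a linear rate. An insertion argument transfers this to a single layer: allowing one more layer multiplies the probability by at least $\exp(c\la^{1-\ga})$. A small last layer cannot account for such a gain.
\end{itemize}

\subsection{Outline}
\begin{itemize}
\item Section \ref{sec:weights} introduces weights of configurations, the function $\fs$ and the projective coordinates.
\item Section \ref{sec:local} estimates the probability of a small neighbourhood of an onion.
\item Section \ref{sec:crit} proves \eqref{eq:crit}.
\item Section \ref{sec:proofs} completes the proofs of the three theorems.
\item Section \ref{sec:end} lists questions that remain open.
\end{itemize}

\section{Rescaling and weights}\label{sec:weights}

This section sets up the tools used in the rest of the paper. The letters $c,C$ denote positive constants that do not depend on $\la$ and may vary.

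\subsection{Weights and peelable sets}

The \emph{weight} of a family $\mathcal A$ of finite sets, with respect to a diffuse measure $\mu$, is
\[
Z(\mathcal A)=\sum_{k\ge0}\frac1{k!}\,\mu^{\otimes k}\{(z_1,\dots,z_k):\{z_1,\dots,z_k\}\in\mathcal A\}.
\]
By default $\mu=\la f\dd z$, so that $\P(\cP_\la\in\mathcal A)=e^{-\mu(K)}Z(\mathcal A)$ for families of subsets of $K$. If each member of $\mathcal A$ is a disjoint union $X_1\cup\dots\cup X_r$ with $X_i\in\mathcal A_i$, then $Z(\mathcal A)\le\prod_iZ(\mathcal A_i)$. Equality holds if $\mathcal A$ consists of all such unions and the union determines the $X_i$.

We use Bronshtein's entropy bounds \cite{Bro}. For $0<\ep\le1$, the nonempty compact convex subsets of a fixed ball of $\R^d$ have an $\ep$-net of size $\exp(C\ep^{-m/2})$ for the Hausdorff distance. The same holds, in the uniform norm, for any uniformly bounded and uniformly Lipschitz family of convex functions on $[0,1]^m$. The next lemma is a form of B\'ar\'any's estimate \cite{B01}.

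\begin{lem}\label{lem:cp}
Let $D$ be a convex body on which $\mu\le w\dd z$. The subsets of $D$ in convex position have weight at most $\exp(C(w|D|)^{1-\ga})$, where $C=C(d)$.
\end{lem}
\begin{proof}
By John's theorem and an affine map, we may take $D=\B^d$. If $k$ points are in convex position, they all lie within $\ep$ of the boundary of one member of an $\ep$-net, hence in a set of volume $C\ep$. With $\ep=k^{-2/m}$, we find that the weight is at most
\[
\sum_k\frac{(Cw)^k}{(k!)^{1+2/m}}\le\Big(\sum_k\frac{(Cw)^{(1-\ga)k}}{k!}\Big)^{1/(1-\ga)}.\qedhere
\]
\end{proof}

A set $X$ is \emph{$n$-peelable off} a set $O$ if it splits into possibly empty parts $X_1,\dots,X_n$ with the following property: each $z\in X_i$ belongs to a closed half-space, called its \emph{witness}, that misses $O$ and $(X_i\cup\dots\cup X_n)\setminus\{z\}$. Each $X_i$ is then in convex position. We use three elementary facts.
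\begin{itemize}
\item If $X\setminus O$ is $n$-peelable off $O$, it is contained in the first $n$ layers of $X$. Indeed, $X_i$ has been removed after $i$ steps, by induction on $i$.
\item If $X$ is in general position, the union of its layers $i+1,\dots,i+n$ is $n$-peelable off $\conv_{i+n+1}(X)$.
\item If $X\subset Y$, then $\conv_n(X)\subset\conv_n(Y)$ for all $n$, see \cite[Lemma 3.1]{Dal}.
\end{itemize}

\subsection{The parabolic model}\label{sec:parab}

Write the points of $\R^d$ as $(x,y)\in\R^m\times\R$, and let $q(x)=|x|^2/2$. For a parallelepiped $B\subset\R^m$, let $Z(B,n,H)$ be the weight, for Lebesgue measure, of the subsets of
\[
\{x\in B,\ q(x)<y<q(x)+H\}
\]
that are $n$-peelable off $\{y\ge q(x)+H\}$. It is invariant under translations of $B$, because of the affine maps
\begin{equation}\label{eq:shear}
(x,y)\mapsto(x+a,\ y+a\cdot x+q(a)).
\end{equation}
A witness has the form $\{y\le\ell(x)\}$, with $\ell$ affine and $\ell<q+H$. The ball $\{\ell>q\}$ then has diameter less than $\sqrt{8H}$. Hence \emph{a union of peelable sets whose bases are at mutual distance at least $\sqrt{8H}$ is peelable}.

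\begin{lem}\label{lem:s}
The limit $\sigma(n,H)=\lim_{R\to\infty}R^{-m}\log Z([0,R]^m,n,H)$ exists. If the parallelepiped $B'$ contains the $\sqrt{2H}$-neighbourhood of $B$, then
\begin{equation}\label{eq:sand}
|B|\,\sigma(n,H)\le\log Z(B,n,H)\le|B'|\,\sigma(n,H).
\end{equation}
There is a bounded, concave, nondecreasing function $\fs$, with $0\le\fs(\nu)\le\nu$, such that $\sigma(n,H)/n\to\fs(\nu)$ whenever $n\to\infty$ and $H/n\to\nu$.
\end{lem}
\begin{proof}
Cover $[0,R]^m$ by translates of $B$. Subsets of peelable sets are peelable, so the upper limit is at most $|B|^{-1}\log Z(B,n,H)$. Packing translates of $B'$ shows that the lower limit is at least $|B'|^{-1}\log Z(B,n,H)$. Taking large cubes for $B$ and $B'$, we obtain the existence of the limit, and \eqref{eq:sand} follows.

Clearly $0\le\sigma(n,H)\le H$. The slab over $[0,R]^m$ lies in a box of volume $CR^m(R^2+H)$, so Lemma \ref{lem:cp} gives $\sigma(n,H)\le Cn$. If we stack two slabs, the witnesses of the lower one miss the upper one. Thus
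\[
\sigma(n+n',H+H')\ge\sigma(n,H)+\sigma(n',H'),
\]
and in particular $\sigma$ is nondecreasing in both arguments. By Fekete's lemma, $\fs(\nu)=\lim_n\sigma(n,n\nu)/n$ exists. It is nondecreasing and midpoint concave, hence concave. It is continuous, including at $0$ since $\fs(\nu)\le\nu$. Monotonicity in $H$ gives the last assertion.
\end{proof}

The function $\Theta$ is therefore continuous, concave and homogeneous of degree one on $[0,\infty)^2$. It is nondecreasing in each argument, and $\Theta(a,b)\le b$.

\begin{lem}\label{lem:cell}
Let $P$ be a quadratic polynomial on $\R^m$ whose Hessian $M$ satisfies $M\ge\omega\,\mathrm{Id}$, with $\omega>0$. Let $Q$ be a cube of side $r$, let $\theta,\tau,w>0$ and let $n\sim\tau\la^\ga$. Denote by $Z_\la$ the weight, for $\la w\dd x\dd y$, of the subsets of $\{x\in Q,\ P<y<P+\theta\}$ that are $n$-peelable off $\{y\ge P+\theta\}$. Then every limit point of $\la^{-1}\log Z_\la$ lies between $r^m\Theta_0$ and $(r+\sqrt{8\theta/\omega})^m\Theta_0$, where
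\[
\Theta_0=\Theta\big(\tau w^{1-\ga}(\det M)^{\frac1{d+1}},\,w\theta\big).
\]
\end{lem}
\begin{proof}
Put $b=(\det M)^{1/(d+1)}(\la w)^{-\ga}$. Subtract the affine part of $P$ from $y$, and apply the map $(x,y)\mapsto(b^{-1/2}M^{1/2}x,\,y/b)$. We obtain the parabolic model with unit intensity, with $H=\theta/b$ and with a base of volume $\la wbr^m$. The ball of radius $\sqrt{2H}$ is the image of a set contained in the ball of radius $\sqrt{2\theta/\omega}$. Since $\la wb\,\sigma(n,H)/\la\to\Theta_0$, the claim follows from \eqref{eq:sand}.
\end{proof}

\subsection{Projective charts}\label{sec:charts}

Extend $f$ to a bounded, positive, continuous function on $\R^d$. Fix an onion and $0<t_*<\zeta$, and place the origin in $\inte K_{t_*}$. We divide $\R^d$ into the $2d$ cones over the facets of $[-1,1]^d$. We describe the cone over the facet $z_d=1$, and write $\sum_{\rm ch}$ for a sum over all the cones.

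Use the coordinates $(x,y)$ given by $z=(x,1)/y$ with $y>0$. The closed half-spaces that do not contain the origin correspond to the sets $\{y\le\ell(x)\}$ with $\ell$ affine. The measure $f\dd z$ becomes $w\dd x\dd y$, where $w=f(z)y^{-d-1}$. The body $K_t$ becomes $\{y\ge u(x,t)\}$, where
\[
u(x,t)=\|(x,1)\|_{K_t}
\]
is the gauge of $K_t$. This function is convex in $x$ and nondecreasing in $t$. For bounded $x$ and $t\le t_*$, it is bounded away from $0$ and $\infty$, and it is uniformly Lipschitz in $x$.

Krylov's parabolic version of Aleksandrov's theorem \cite[Appendix 2]{Kry} states that a function which is convex in $x$ and monotone in $t$ satisfies, at almost every $(x,t)$,
\begin{equation}\label{eq:kry}
u(x+\xi,t+s)=u+Du\cdot\xi+\tfrac12\xi\cdot D^2u\,\xi+\dot u\,s+o(|\xi|^2+|s|).
\end{equation}
Call such points \emph{regular}, and put $\Delta=(\det D^2u)^{1/(d+1)}$. At regular points, $\kappa$ and $V$ exist, and
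\[
V\dd S=u^{-d-1}\dot u\dd x,\qquad\kappa^{\frac1{d+1}}\dd S=u^{-m}\Delta\dd x .
\]
The first identity expresses the swept volume. For the second, recall that the affine area element of a surface $z(x)$ is $|\det G|^{1/(d+1)}\dd x$, where $G_{ij}=\det(\partial_1z,\dots,\partial_mz,\partial_{ij}z)$. Differentiating $uz=(x,1)$ twice gives $G=\pm u^{-d-1}D^2u$.

Let $\cS_{s,t}$ be the part of the integral in \eqref{eq:rate} that comes from times in $(s,t)$. With $w$ evaluated at $(x,u(x,t))$, we have
\begin{equation}\label{eq:chart}
\cS_{0,t_*}=\sum_{\rm ch}\int_0^{t_*}\!\!\int_{[-1,1]^m}\Theta(w^{1-\ga}\Delta,\,w\dot u)\dd x\dd t .
\end{equation}
The integral of the derivative of a nondecreasing function is at most its increment. Hence
\begin{equation}\label{eq:swept}
\cS_{s,t}\le\int_{s\wedge\zeta}^{t\wedge\zeta}\!\!\int_{\partial K_{t'}}fV\dd S\dd t'\le\int_{K_s\setminus K_t}f\dd z .
\end{equation}
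So the partial costs $I_{s,t}=\int_{K_s\setminus K_t}f-\cS_{s,t}$ are nonnegative and additive, and $I=I_{0,\infty}$.

\section{Local estimates}\label{sec:local}

We now prove matching bounds for the probability that $\bK^\la$ is close to a fixed onion $\bK$. Both use the same grid when $\zeta>0$.

Let $t_*\in(0,\zeta)$ be a continuity point of $|K_t|$. In each chart, divide $[-1,1]^m$ into cubes $Q$ of side $r$, where $2/r$ is an integer. For $0<\eta<1$, put
\[
\tau=\eta r^2,\qquad t_j=j\tau,\qquad J=\lfloor t_*/\tau\rfloor,\qquad u_j=u(\cdot,t_j).
\]
After excluding countably many $\eta$, all $t_j$ with $j\ge1$ are continuity points, for all $r$. The \emph{cells} are the sets $Q\times[t_j,t_{j+1}]$ with $1\le j<J$. Limits are taken in the order $\la\to\infty$, then $r\to0$, then $\eta\to0$ along a sequence, and finally $t_*\uparrow\zeta$.

\subsection{Upper bound}

\begin{prop}\label{prop:up}
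We have $\displaystyle\lim_{\delta\downarrow0}\limsup_{\la\to\infty}\la^{-1}\log\P(\mathsf d(\bK^\la,\bK)<\delta)\le-I(\bK)$.
\end{prop}
\begin{proof}
\step{Decomposition into cells.}
Let $n=\lceil\tau\la^\ga\rceil$, and let $3Q$ be the concentric cube of side $3r$. Define $\mathcal A(Q,j)$ as the family of subsets of
\[
\{x\in Q,\ u_j-r^3<y<u_{j+1}+r^3\}
\]
that are $n$-peelable off $\{x\in3Q,\ y\ge u_{j+1}+r^3\}$, in the coordinates of the chart. Suppose that $\mathsf d(\bK^\la,\bK)<\delta$, with $\delta$ small in terms of the grid. Then the gauge of each $K^\la_{t_j}$ is within $r^3/2$ of $u_j$ on all the cubes $3Q$. So the points above $Q$ whose layer number is in $(t_j\la^\ga,t_{j+1}\la^\ga]$ form a member of $\mathcal A(Q,j)$.

Let $\Phi$ equal $(\tau r^m)^{-1}\limsup_\la\la^{-1}\log Z(\mathcal A(Q,j))$ on each cell, and $0$ outside the cells. The cells contribute at most $\sum_{\rm ch}\iint\Phi$ to the exponential rate of the weight.

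\step{Pointwise bound.}
Fix a regular point, and consider the cell that contains it. By \eqref{eq:kry}, there are a quadratic polynomial $P$ with Hessian $D^2u$ and a positive number $\theta=(\dot u+o(1))\tau$ such that
\[
P\le u_j-r^3,\qquad u_{j+1}+r^3\le P+\theta\qquad\text{on }3Q,
\]
as $r\to0$. The intensity on the slab between $P$ and $P+\theta$ is $\la(w+o(1))$.

For $\omega>0$, apply the map $(x,y)\mapsto(x,y+\omega q(x))$ to the points and to the obstacle. It preserves volume. It also preserves peelability: add to the affine function defining a witness the tangent of $\omega q$ at the witnessed point. We may thus replace $P$ by $P'=P+\omega q$.

Suppose that $\eta\dot u<\omega/2$, so that $\theta\le\omega r^2/2$ for small $r$. For a witness $\{y\le\ell\}$, the concave quadratic function $\ell-P'$ is positive at some point of $Q$, and less than $\theta$ on $3Q$. If its maximum were outside $3Q$, it would increase by at least $\omega r^2/2$ on the way there before leaving $3Q$, which is impossible. Hence the witness misses the whole of $\{y\ge P'+\theta\}$, and Lemma \ref{lem:cell} applies:
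\[
\limsup_{r\to0}\Phi\le\big(1+\sqrt{8\eta\dot u/\omega}\big)^m\,
\Theta\big(w^{1-\ga}\det(D^2u+\omega\,\mathrm{Id})^{\frac1{d+1}},\,w\dot u\big).
\]
Letting $\eta\to0$ and then $\omega\to0$, we obtain
\begin{equation}\label{eq:ptw}
\limsup_{\eta\to0}\limsup_{r\to0}\Phi\le\Theta(w^{1-\ga}\Delta,w\dot u)\quad\text{almost everywhere}.
\end{equation}

\step{Uniform integrability.}
Let $x_Q$ be the centre of $Q$, and put
\[
\chi(Q,j)=\sum_{e\in\{\pm r/2\}^m}\big(u_{j+1}(x_Q+e)-u_j(x_Q)\big).
\]
If $\ell$ is an affine function supporting $u_j$ at $x_Q$, then $u_{j+1}-\ell$ is nonnegative and convex. On $Q$ it is thus at most the sum of its values at the vertices, which is $\chi$. So the region defining $\mathcal A(Q,j)$ lies in a parallelepiped of volume $r^m(\chi+2r^3)$. Applying Lemma \ref{lem:cp} to each of the $n$ parts gives
\[
\Phi\le C(\chi/r^2+2r)^{1-\ga}.
\]
Split $\chi$ into the time increment $2^m(u_{j+1}-u_j)(x_Q)$ and the second differences of $u_{j+1}$ along the diagonals of $Q$. The time increments telescope in $j$, and their sum over all cells is at most $Cr^{-m}$. By convexity, the second difference along a diagonal is at most the increment of the derivative in the direction $e$ across $Q$. These increments add up to at most $Cr$ along each of the $O(r^{1-m})$ diagonal chains of cubes. Therefore
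\[
\sum_{Q,j}\tau r^m\,\chi(Q,j)/r^2\le C\tau r^{m-2}(r^{-m}+Jr^{2-m})\le C(1+t_*).
\]
It follows that $\Phi$ is bounded in $L^{1/(1-\ga)}$, uniformly in $r$ and $\eta$. We may therefore truncate $\Phi$ and apply the reverse Fatou lemma to both limits in \eqref{eq:ptw}. By \eqref{eq:chart}, the cells contribute at most $\cS_{0,t_*}$ in the limit.

\step{The remaining layers.}
By Lemma \ref{lem:cp}, the first $\lfloor\tau\la^\ga\rfloor$ layers have weight at most $e^{C\tau\la}$. If $\zeta=\infty$, we only use that the layers beyond $t_J\la^\ga$ lie in $(1+r)K_{t_J}$. Their weight is at most $\exp(\la\int_{(1+r)K_{t_J}}f)$, which contributes $\int_{K_\infty}f$ in the limit.

Let now $0\le\zeta<\infty$ and $\ep>0$, and put $t_J=0$ if $\zeta=0$. The layers between $t_J\la^\ga$ and $(\zeta+\ep)\la^\ga$ contribute at most $C(\zeta+\ep-t_J)$. For small $\delta$, the hull of all later layers has volume at most $\ep$. By compactness, it is contained in one of finitely many fixed sets of volume at most $2\ep$, so these layers contribute at most $C\ep$. Both contributions vanish as $t_*\uparrow\zeta$ and $\ep\downarrow0$. Multiplying the total weight by $\exp(-\la\int_Kf)$ proves the proposition.
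\end{proof}

\subsection{Lower bound}

\begin{prop}\label{prop:low}
For every $\delta>0$, we have $\P(\mathsf d(\bK^\la,\bK)<\delta)\ge e^{-\la I(\bK)-o(\la)}$. If $\zeta<\infty$, we also have
\begin{equation}\label{eq:oneside}
\P\big(L_\la\le\zeta\la^\ga\text{ and }K^\la_t\subset K_t\text{ for all }t>0\big)\ge e^{-\la I(\bK)-o(\la)}.
\end{equation}
\end{prop}
\begin{proof}
If $\zeta=0$, it suffices to ask that $\cP_\la$ be empty. Assume that $\zeta>0$, and put $n=\lfloor\tau\la^\ga\rfloor$.

\step{Filling the cells.}
Let $\widehat Q$ be the cone over $Q$. Define $\mathcal B(Q,j)$ as the family of subsets of $\inte\widehat Q\cap(K_{t_j}\setminus K_{t_{j+1}})$ that are $n$-peelable off $K_{t_{j+1}}\cup(K_{t_j}\setminus\inte\widehat Q)$. For fixed $j$, a union of one member of each of these families is $n$-peelable off $K_{t_{j+1}}$.

Fix a regular point at which $\dot u>0$ and $D^2u\ge\omega\,\mathrm{Id}$ for some $\omega>0$. By \eqref{eq:kry}, there are $P$ with Hessian $D^2u$ and $\theta=(\dot u+o(1))\tau$ such that
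\[
P-\theta\le u_j\le P,\qquad P+\theta\le u_{j+1}\qquad\text{on }Q.
\]
For small $\eta$, let $Q'$ be the concentric cube of side $r-10\sqrt{\theta/\omega}$. We claim that the sets counted in Lemma \ref{lem:cell} for $Q'$, $P$ and $\theta$ belong to $\mathcal B(Q,j)$. Indeed, let $\{y\le\ell\}$ be a witness. Since $\ell<P+\theta$, the set $\{\ell\ge P-\theta\}$ has diameter less than $4\sqrt{\theta/\omega}$. It meets $Q'$, so it misses $\partial Q$. The cap cut from $K_{t_j}$ by the corresponding half-space is connected and misses $\partial\widehat Q$, so it lies in $\inte\widehat Q$. It misses $K_{t_{j+1}}$ because $\ell<u_{j+1}$ on $Q$. This proves the claim.

At the other regular points, the integrand in \eqref{eq:chart} vanishes, and every $\mathcal B(Q,j)$ has weight at least $1$. Lemma \ref{lem:cell} and Fatou's lemma give
\[
\liminf_{\eta\to0}\liminf_{r\to0}\liminf_{\la\to\infty}\frac1\la\sum_{\rm ch}\sum_{Q,j}\log Z(\mathcal B(Q,j))\ge\cS_{0,t_*}.
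\]
Let $\mathcal E$ be the event that $\cP_\la\subset K_{t_1}$ and that $\cP_\la\cap(K_{t_j}\setminus K_{t_{j+1}})$ is $n$-peelable off $K_{t_{j+1}}$ for $1\le j<J$. If $\zeta<\infty$, we also require that $\cP_\la\cap K_{t_J}=\varnothing$. Given $\ep>0$, we can choose $t_*$ close to $\zeta$, and then $\eta$ and $r$ small, so that
\[
\P(\mathcal E)\ge e^{-\la(I(\bK)+\ep)}\quad\text{for large }\la .
\]
On $\mathcal E$, the points left after $(j-1)n$ steps lie in $K_{t_j}$, for $1\le j\le J$. This proves \eqref{eq:oneside}.

\step{Slowing the layers down.}
On $\mathcal E$ the peeling may run ahead of $\bK$. We prevent this by adding $O(\la^\ga)$ points. Choose polytopes $D_1\supset\dots\supset D_{J-1}$, with the origin in their interior, such that $D_j\subset K_{t_{j+1}}$ and $|K_{t_{j+1}}\setminus D_j|\le\ep$. Put $N=(J-1)n$. For $(j-1)n<i\le jn$, draw an independent uniform point in the ball of radius $c/N$ around each vertex of $(1-\ep i/N)D_j$, and let $\Pi_i$ be the hull of these auxiliary points. If $c$ is small, then $\Pi_i\subset K_{t_{j+1}}$ and $\Pi_{i+1}\subset\inte\Pi_i$.

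Starting from $X^0=\cP_\la$, define for $i\le N$
\[
G_i=\conv(X^{i-1}\cup\Pi_i),\qquad X^i=X^{i-1}\cap\inte G_i .
\]
Let $Y_i$ be the set of vertices of $\Pi_i$ on $\partial G_i$, and let $Y=\bigcup_iY_i$. We have $G_{i+1}\subset\inte G_i$, and the vertices of $G_i$ belong to $X^{i-1}\cup Y_i$. By induction, $\conv_i(\cP_\la\cup Y)=G_i$.

On $\mathcal E$, the witnesses for the shell $K_{t_j}\setminus K_{t_{j+1}}$ miss $\Pi_i$ for all $i>(j-1)n$. So that shell is still cleared by step $jn$, and
\[
\Pi_i\subset G_i\subset K_{t_j}\qquad\text{for }(j-1)n<i\le jn .
\]
If $\zeta<\infty$, nothing is left after step $N$. If $\zeta=\infty$, later times contribute at most $Ce^{-t_*}$ to $\mathsf d$. Hence, for suitable parameters and large $\la$, the onion of $\cP_\la\cup Y$ is within $\delta$ of $\bK$.

Let $\mathcal U$ be the family of sets with at most $\la^2$ points whose onion is within $\delta$ of $\bK$. By the Poisson tail bound, $\P(\cP_\la\cup Y\in\mathcal U)\ge\P(\mathcal E)/2$. There are $O(\la^\ga)$ auxiliary balls, each of volume at least $\la^{-C}$. For a fixed set $S$ of them, let $Y_S$ be the corresponding auxiliary points. The multivariate Mecke formula gives
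\[
\P(\cP_\la\cup Y_S\in\mathcal U)\le\la^{C\#S}\,\E\big[(\#\cP_\la)^{\#S}\mathbf 1_{\{\cP_\la\in\mathcal U\}}\big]\le\la^{C\la^\ga}\P(\cP_\la\in\mathcal U).
\]
We sum over the $2^{O(\la^\ga)}$ choices of $S$. The loss is $e^{o(\la)}$ because $\ga<1$, and $\ep$ is arbitrary.
\end{proof}

The space of onions is compact. By \cite[Theorem 4.1.11]{DeZ}, Propositions \ref{prop:up} and \ref{prop:low} therefore imply the large deviation principle of Theorem \ref{thm:ldp}, including the lower semicontinuity of $I$.

\section{Log-concavity and the critical speed}\label{sec:crit}

In this section we prove \eqref{eq:crit}. We need \eqref{eq:CS} only for $K=\B^d$ and $f=1$, in which case
\begin{equation}\label{eq:ball}
h(z)=\frac{1-|z|^{d\ga}}{d\ga}.
\end{equation}

\subsection{Periodic layers}

Fix $R>0$. Let $\cC$ be the set of $R\Z^m$-periodic functions $a$ such that $a+q$ is convex, and let $\bar a$ be the mean of $a$ over a period. The set $\cC$ is convex, and it is stable under translations and under addition of constants. Its members are $CR$-Lipschitz. Let $\mathcal Y$ be a Poisson process of unit intensity on $(\R^m/R\Z^m)\times(0,\infty)$. We define a random map $\cT:\cC\to\cC$ by
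\[
\cT a=\sup\{g\in\cC:\ g(x)\le a(x)+y\text{ for all }(x,y)\in\mathcal Y\},
\]
and write $\cT^n$ for a composition of $n$ independent copies. The points move vertically with $a$, as in the shadow systems of Rogers and Shephard \cite{RS}.

To relate $\cT$ to the peeling, let $\mathcal X\subset\R^d$ be the set of all $(x,q(x)+y)$ with $(x\bmod R\Z^m,y)\in\mathcal Y$. Peel $\mathcal X$ from below: at step $n$, take the largest convex function $q+g_n$ lying below the remaining points, and remove the points on its graph. The subgraph of $g_n$ is a stopping set for $\mathcal Y$. By the strong Markov property of Poisson processes \cite{Zuy}, given the first $n$ layers, the points above $g_n$ form a Poisson process of unit intensity. Thus $(g_n)_n$ has the law of $(\cT^n0)_n$.

\begin{lem}\label{lem:prek}
The function $p_k(a,b)=\P(\cT^ka\ge b\text{ everywhere})$ is log-concave on $\cC\times\cC$. Moreover, $p_k(a,b)\le p_k(0,\bar b-\bar a)$.
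\end{lem}
\begin{proof}
Round the horizontal coordinates of all the Poisson points to a fine finite grid of the torus. Only the lowest point above each site then matters. So the $k$ rounded maps depend on a finite vector $\mathbf y$ of independent exponential variables. Since $\cC$ is convex, each map is jointly concave in its argument and in $\mathbf y$. It is also nondecreasing in its argument. Hence the composition is concave in $(a,\mathbf y)$, and the triples $(a,b,\mathbf y)$ for which it dominates $b$ form a convex set. Marginals of log-concave functions are log-concave, by Pr\'ekopa's theorem \cite{Pre}. So the rounded version of $p_k$ is log-concave on every segment of $\cC\times\cC$.

The members of $\cC$ are uniformly Lipschitz, and $\cT$ is monotone and commutes with the addition of constants. Rounding therefore changes $\cT^ka$ by at most a deterministic amount $\ep$, which tends to zero with the mesh. For $0<\theta<1$, we get
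\[
p_k\big(\theta a+(1-\theta)a',\ \theta b+(1-\theta)b'-2\ep\big)\ge p_k(a,b)^\theta p_k(a',b')^{1-\theta}.
\]
Since $p_k(a,b-\ep)\downarrow p_k(a,b)$ as $\ep\downarrow0$, the function $p_k$ is log-concave.

Finally, $p_k$ is invariant under simultaneous translations of $a$ and $b$. The averages of their translates over fine grids converge uniformly to $\bar a$ and $\bar b$. Hence $p_k(a,b)\le p_k(\bar a,\bar b)=p_k(0,\bar b-\bar a)$.
\end{proof}

\subsection{Identification of the critical speed}

\begin{prop}\label{prop:strict}
For every $\ep>0$, we have $\fs(\rho+3\ep)<\rho+3\ep$.
\end{prop}
\begin{proof}
Let $k$ be a large integer, and put $s=k(\rho+\ep)$. After rescaling, Bronshtein's bound shows that, for large $R$, the mean-zero members of $\cC$ have a $k\ep$-net $\cN$, consisting of such members, with
\[
\#\cN\le e^{\Gamma},\qquad\Gamma=C R^m(k\ep)^{-m/2}.
\]

\step{Step 1. A bound for a flat target.}
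Fix a large constant $A$. The ellipsoid $D=\{|x|^2\le2y-y^2/(Ak)\}$ lies above $q$, and its base is a ball of radius $\sqrt{Ak}$. Map $D$ affinely onto $\B^d$. A Poisson process of unit intensity becomes $\cP_\la$ with $\la^\ga=Ak$, and the point $(0,s)$ goes to a point at distance $(\rho+\ep)/A$ from the boundary. By \eqref{eq:CS} and \eqref{eq:ball}, its depth divided by $k$ converges in probability to
\[
\frac{\alpha A}{d\ga}\Big(1-\Big(1-\frac{\rho+\ep}A\Big)^{d\ga}\Big).
\]
This tends to $\alpha(\rho+\ep)>1$ as $A\to\infty$, and we fix $A$ so that it exceeds $1$. Then the probability $\delta_k$ that $(0,s)\notin\inte\conv_k(\mathcal X\cap D)$ tends to zero as $k\to\infty$. It does not depend on $R$ for large $R$.

By monotonicity of the peeling, $g_k\ge s$ implies this event. It also implies the corresponding event for each image of $D$ under \eqref{eq:shear}. There are $\lfloor R/(2\sqrt{Ak})\rfloor^m$ such images whose bases have disjoint interiors in the torus, and their events are independent. So we can fix $k$ such that
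\begin{equation}\label{eq:flat}
p_k(0,s)\le\delta_k^{\lfloor R/(2\sqrt{Ak})\rfloor^m}\le e^{-\Gamma}\qquad\text{for all large }R.
\end{equation}

\step{Step 2. A bound for the mean advance.}
Let $a\in\cC$ and $v\ge0$. If $\overline{\cT^ka}-\bar a\ge s+k\ep+v$, then $\cT^ka\ge b+\bar a+s+v$ for some $b\in\cN$. By Lemma \ref{lem:prek}, the equality $p_k(0,0)=1$ and \eqref{eq:flat},
\[
\P\big(\overline{\cT^ka}-\bar a\ge s+k\ep+v\big)\le e^\Gamma p_k(0,s+v)\le e^\Gamma p_k(0,s)^{1+v/s}\le e^{-\Gamma v/s}.
\]
Hence $\E\exp\big(\frac\Gamma{2s}(\overline{\cT^ka}-\bar a-s-k\ep)\big)\le2$ for every $a$. We apply this to $N$ consecutive blocks of $k$ layers. With $H=Nk(\rho+3\ep)$, Markov's inequality gives
\[
\P(g_{Nk}\ge H)\le2^N\exp\big(-Nk\ep\Gamma/(2s)\big).
\]

\step{Step 3. Conclusion.}
Suppose that the points of one period of $\mathcal X$ below $q+H$ lie above $B=[0,R-\sqrt{8H}]^m$ and are $(Nk-1)$-peelable off $\{y\ge q+H\}$. Then their periodic extension is peelable too, and $g_{Nk}\ge H$. This event has probability $e^{-HR^m}Z(B,Nk-1,H)$. Letting $R\to\infty$, we obtain
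\[
\sigma(Nk-1,H)\le H-cN,
\]
with $c>0$ independent of $N$. Divide by $Nk$ and let $N\to\infty$.
\end{proof}

\begin{lem}\label{lem:thin}
For $\nu\ge\rho$, we have $1-\fs(\nu)/\nu\le\ga^{-2}(1-\rho/\nu)^2$.
\end{lem}
\begin{proof}
Take $K=\B^d$, $f=1$ and $\theta=(\rho/\nu)^{1/\ga}$. Under the intensity $\theta\la$, with time still scaled by $\la^\ga$, the onion converges to a family $\bK$ of concentric balls with $V=\nu\kappa^{1/(d+1)}$. Its cost is $I(\bK)=|\B^d|(1-\fs(\nu)/\nu)$. The density of the law of $\cP_\la$ with respect to that of $\cP_{\theta\la}$ is $e^{-(1-\theta)\la|\B^d|}\theta^{-\#X}$, and $\#\cP_{\theta\la}/\la\to\theta|\B^d|$. So every neighbourhood of $\bK$ has probability at least $\exp(-\la|\B^d|(1-\theta+\theta\log\theta)-o(\la))$ under the intensity $\la$. Proposition \ref{prop:up} gives
\[
1-\fs(\nu)/\nu\le1-\theta+\theta\log\theta\le(1-\theta)^2\le\ga^{-2}(1-\rho/\nu)^2.\qedhere
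\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
The large deviation principle was obtained in Section \ref{sec:local}, and the general properties of $\fs$ in Lemma \ref{lem:s}. Lemma \ref{lem:thin} gives $\fs(\rho)=\rho$, so $\fs(\nu)=\nu$ on $[0,\rho]$ by concavity. The rest of \eqref{eq:crit} consists of Proposition \ref{prop:strict} and Lemma \ref{lem:thin}.
\end{proof}

From now on $f=1$. By \eqref{eq:crit}, we have $\Theta(a,b)=b$ if and only if $b\le\rho a$.

\subsection{Results on the number of layers}

We use the affine isoperimetric inequality \cite[Section 10.5]{Sch}: every convex body $D$ satisfies
\begin{equation}\label{eq:aii}
\int_{\partial D}\kappa^{\frac1{d+1}}\dd S\le d|\B^d|^\ga|D|^{1-\ga}.
\end{equation}
We also use the comparison principle for \eqref{eq:pde}, see \cite[Section 3]{CS}: a bounded lower semicontinuous viscosity supersolution that is nonnegative on $\partial K$ is at least $h$.

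\begin{prop}\label{prop:zero}
If $I(\bK)=0$ and $\zeta<\infty$, then $\zeta\ge T_K$.
\end{prop}
\begin{proof}
\step{Step 1. Volumes.}
All partial costs vanish, so equality holds in \eqref{eq:swept}. Thus $V\le\rho\kappa^{1/(d+1)}$ almost everywhere, and \eqref{eq:aii} gives
\[
|K_s|-|K_t|\le\rho d|\B^d|^\ga\int_s^t|K_{t'}|^{1-\ga}\dd t',\qquad0\le s<t .
\]
Integrating, we get
\begin{equation}\label{eq:vol}
|K_t|^\ga\ge|K|^\ga-\rho d\ga|\B^d|^\ga t .
\end{equation}
For an ellipsoid $E$, let $E_t$ be the concentric homothetic ellipsoid with $|E_t|^\ga=|E|^\ga-\rho d\ga|\B^d|^\ga t$, for all real $t$ that make the right side positive. It moves with $V=\rho\kappa^{1/(d+1)}$. By \eqref{eq:ball}, $(E_t)_{t>0}$ is the typical onion of $E$.

\step{Step 2. If $E\subset K_s$, then $E_t\subset K_{s+t}$ for $t>0$.}
The shifted family $(K_{s+t})_t$ is an onion of $K_s$ with cost zero. By \eqref{eq:oneside} and monotonicity, the onion of a Poisson sample of $E$ satisfies $K^\la_t\subset K_{s+t}$ with probability $e^{-o(\la)}$. For $\ep>0$, it satisfies $K^\la_t\subset E_{t-\ep}$ with probability tending to one. Both events are decreasing, so their intersection has probability $e^{-o(\la)}$ by the Harris inequality. The onions $\bK'$ of $E$ such that
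\[
|K'_{t'}|\le|K_{s+t}\cap E_{t-\ep}|\quad\text{for all }t'>t
\]
form a closed set. By Theorem \ref{thm:ldp}, one of them has cost zero. Applying \eqref{eq:vol} to it gives $|E_t|\le|K_{s+t}\cap E_{t-\ep}|$. We let $\ep\downarrow0$.

\step{Step 3. A supersolution.}
Let $g(z)=\sup\{t:z\in\inte K_t\}$, with $\sup\varnothing=0$. This function is lower semicontinuous and at most $\zeta$. It is positive in $\inte K$ by Step 2. Let $\varphi\in C^2$ touch $g$ from below at $z_0\in\inte K$, and put $t_0=g(z_0)$.

If $D\varphi(z_0)=0$, then $K_{t_0-s}$ contains the ball of radius $c\sqrt s$ around $z_0$, for small $s$. This ball survives for a time $cs^{d/(d+1)}>s$. Step 2 gives $g(z_0)>t_0$, a contradiction.

So $p=|D\varphi(z_0)|>0$. Near $z_0$, the set $\{\varphi>t_0\}$ lies in the open convex set $\{g>t_0\}$, which does not contain $z_0$. Its boundary therefore has nonnegative principal curvatures at $z_0$. Let $\kappa_0$ be their product, and suppose that $\rho\kappa_0^{1/(d+1)}p<1$. Choose a small ellipsoid $E$, tangent at $z_0$ with slightly larger principal curvatures, such that $\varphi>t_0$ on $E\setminus\{z_0\}$ and $\theta:=\rho\kappa_E(z_0)^{1/(d+1)}p<1$. Then
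\[
\min_{E_{-s}}\varphi=t_0-\theta s+o(s)\qquad\text{as }s\downarrow0 .
\]
Hence $E_{-s}\subset K_{t_0-\theta's}$ for some $\theta'<1$ and small $s$. Step 2 gives $g(z_0)\ge t_0+(1-\theta')s$, again a contradiction.

We conclude that $F(D\varphi,D^2\varphi)=p^{d+1}\kappa_0\ge\alpha^{d+1}$ at $z_0$. So $g/\alpha$ is a supersolution of \eqref{eq:pde}. By comparison $g\ge\alpha h$, and $\zeta\ge T_K$.
\end{proof}

Let $Z_n$ denote the weight of the subsets of $K$ with at most $n$ layers.

\begin{proof}[Proof of Theorem \ref{thm:layers}]
The set $\{\zeta\le T\}$ is closed, so the minimum defining $W_K(T)$ is attained. Theorem \ref{thm:ldp} bounds the probability from above, and \eqref{eq:oneside} bounds it from below. Lemma \ref{lem:cp} gives $Z_n\le Z_{n+k}\le Z_n\exp(Ck\la^{1-\ga})$, so $W_K$ is Lipschitz. It vanishes for $T\ge T_K$ by \eqref{eq:CS} and continuity. It is positive for $T<T_K$ by Proposition \ref{prop:zero}.

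Put $v(t)=|K_t|$. By \eqref{eq:swept}, $\int_{\partial K_t}V\dd S\le-v'(t)$ for almost every $t$. Since $\Theta$ is concave, homogeneous and nondecreasing, \eqref{eq:aii} gives
\[
\int_{\partial K_t}\Theta(\kappa^{\frac1{d+1}},V)\dd S\le\Theta\big(d|\B^d|^\ga v(t)^{1-\ga},-v'(t)\big).
\]
This proves \eqref{eq:iso}. For concentric balls, equality holds for almost every $t$, whatever the profile $v$. So \eqref{eq:iso} is an equality for balls, and by affine invariance for ellipsoids.
\end{proof}

\subsection{Results on the last layer}

We first show that extra time lowers the cost at a linear rate. This takes two lemmas.

\begin{lem}\label{lem:bulk}
Let $0<T<T_K$, and let $\bK$ attain $W_K(T)$. Then $I_{s,t}(\bK)>0$ for some $0<s<t<\zeta$.
\end{lem}
\begin{proof}
Suppose not. Then $V\le\rho\kappa^{1/(d+1)}$ almost everywhere. Since $I(\bK)>0$, the volume $|K_t|$ must jump at time $0$ or at time $\zeta$. Let $D'\subset D$ be the compact convex sets just after and just before this jump, and choose a closed ball in $D\setminus D'$.

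At the jump, insert for a duration $\ep$ the bodies $\conv(D'\cup B_t)$, where $B_t$ shrinks at constant speed from that ball to the concentric ball of half the radius. A hyperplane strictly separates $D'$ from the ball. So a piece of $\partial B_t$ with area bounded below lies on the boundary of the inserted body, and the insertion adds at least $c\ep$ to the entropy.

To keep the lifetime at most $T$, run the rest of the onion $T/(T-\ep)$ times faster. By \eqref{eq:crit}, this loses only $O(\ep^2)$ of entropy. For small $\ep$, this contradicts minimality.
\end{proof}

\begin{lem}\label{lem:pert}
For $T,\eta>0$, there is $c=c(K,T,\eta)>0$ with the following property. Suppose that $\eta<t_*<\zeta\le T$, that $K_{t_*}$ contains a ball of radius $\eta$, and that $I_{\eta,t_*}(\bK)\ge\eta$. Then
\[
W_K(\zeta+\delta)\le I(\bK)-c\delta\qquad\text{for }0<\delta<c .
\]
\end{lem}
\begin{proof}
Centre the charts at the centre of the ball. All constants below depend only on $K$, $T$ and $\eta$. The function $\Xi(a,b)=b-\Theta(a,b)$ is homogeneous and convex, hence subadditive. It is nonincreasing in $a$, and it vanishes when $b\le\rho a$. By \eqref{eq:chart},
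\begin{equation}\label{eq:cost}
I_{0,t_*}=\sum_{\rm ch}\int_{[-1,1]^m}\Big(\int_0^{t_*}u^{-d-1}\,\Xi(u^2\Delta,\dot u)\dd t+\Sigma_x([0,t_*])\Big)\dd x,
\end{equation}
where $\Sigma_x$ is the singular part of the Stieltjes measure of $t\mapsto-u(x,t)^{-d}/d$ on $[0,t_*]$.

Let $\varphi(t)=t^{1/\ga}$, so that $\varphi'=\varphi^{1-\ga}/\ga$. For $0<\ep<1$ and $t\le t_*$, define $\widetilde K_t\subset K_t$ by its gauge $\|z\|_{K_t}+\ep\varphi(t)|z|$. In the charts,
\[
\tilde u=u+\ep\varphi\psi,\qquad\psi(x)=\sqrt{1+|x|^2},\qquad D^2\psi\ge c\,\mathrm{Id}.
\]
Run this family $\beta=1+A\ep$ times more slowly. In the original time variable, its cost is given by \eqref{eq:cost} for $\tilde u$, with the first argument of $\Xi$ multiplied by $\beta$. Minkowski's determinant inequality and H\"older's inequality give
\[
\beta\widetilde\Delta\ge(1+A\ep)^\ga\big(\Delta^{1/(1-\ga)}+c\ep\varphi\big)^{1-\ga}
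\ge\Delta+(A\ep)^\ga(c\ep\varphi)^{1-\ga}=\Delta+c'A^\ga\ep\varphi'.
\]
We fix $A$ so large that $\beta\tilde u^2\widetilde\Delta\ge u^2\Delta+\rho^{-1}\ep\varphi'\psi$. Then
\[
\Xi(\beta\tilde u^2\widetilde\Delta,\ \dot u+\ep\varphi'\psi)\le\Xi(u^2\Delta,\dot u).
\]
Moreover, $(y+\ep\varphi\psi)^{-d-1}\le(1-c\ep\varphi)y^{-d-1}$ for all $y$ between $\min u$ and $\max u$. So the regular integrand in \eqref{eq:cost} is multiplied by at most $1-c\ep\varphi(t)$. The same holds for $\Sigma_x$ by the chain rule for monotone functions, since $\tilde u-u$ is $C^1$ in $t$. The new family thus reaches $\widetilde K_{t_*}$ at time $\beta t_*$, with cost at most $I_{0,t_*}-c\ep\varphi(\eta)\eta$.

Continue with an optimal onion of $\widetilde K_{t_*}$ of lifetime at most $\zeta-t_*$. Removing points cannot increase the number of layers, so Theorem \ref{thm:layers} shows that its cost is
\[
W_{\widetilde K_{t_*}}(\zeta-t_*)\le W_{K_{t_*}}(\zeta-t_*)\le I_{t_*,\infty}(\bK).
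\]
Hence $W_K(\zeta+AT\ep)\le I(\bK)-c\ep$, and we take $\ep=\delta/(AT)$.
\end{proof}

\begin{prop}\label{prop:slope}
For $0<T<T_K$, we have $\displaystyle\liminf_{\delta\downarrow0}\delta^{-1}\big(W_K(T-\delta)-W_K(T)\big)>0$.
\end{prop}
\begin{proof}
Take $\delta_k\downarrow0$ realizing the lower limit, and let $\bK^k$ attain $W_K(T-\delta_k)$. Along a subsequence, $\bK^k\to\bK$. The limit attains $W_K(T)$, since $I$ is lower semicontinuous and $W_K$ is continuous. By Lemma \ref{lem:bulk}, there are continuity points $0<s<t<\zeta(\bK)$ with $I_{s,t}(\bK)>0$.

Keeping only the times in $(s,t)$, and shifting them to $(0,t-s)$, is a continuous operation on onions. Its result has cost $|K|-\cS_{s,t}$. So $\cS_{s,t}$ is upper semicontinuous, and $\liminf_kI_{s,t}(\bK^k)\ge I_{s,t}(\bK)>0$. Also $K^k_t\to K_t$. Lemma \ref{lem:pert} therefore applies to $\bK^k$ for all large $k$, with the same $\eta$. It gives $W_K(T)\le W_K(T-\delta_k)-c\delta_k$.
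\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hole}]
Put $\Lambda=\la^{1-\ga}$ and $k=\lfloor\delta\la^\ga\rfloor$. By Proposition \ref{prop:slope} and Theorem \ref{thm:layers}, there is $c_0>0$ such that, for every small $\delta>0$ and then all large $\la$,
\begin{equation}\label{eq:avg}
Z_{n-1}\ge e^{4c_0k\Lambda}Z_{n-1-k}.
\end{equation}
Our aim is the one-step inequality
\begin{equation}\label{eq:one}
Z_n\ge e^{c_0\Lambda}Z_{n-1}.
\end{equation}

\step{Step 1. Finding a layer of large entropy.}
Let $\cN$ be an $A\la^{-\ga}$-net of the nonempty compact convex subsets of $K$. By Bronshtein's bound, we can fix $A$ so that $\#\cN\le e^{c_0\Lambda/4}$. For $D\in\cN$, let $\cF_D$ be the family of subsets of $K$ in convex position whose hull is within $A\la^{-\ga}$ of $D$. Call $D$ \emph{rich} if $Z(\cF_D)\ge e^{2c_0\Lambda}$. By Lemma \ref{lem:cp}, the volume of a rich set is bounded below. So it contains a ball of radius $r_0=r_0(K,c_0)>0$.

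Consider the configurations with at most $n-1$ layers, and their layers numbered $n-k,\dots,n-1$. Those in which none of these layers belongs to $\cF_D$ for a rich $D$ have weight at most
\[
Z_{n-1-k}\big(1+\#\cN\,e^{2c_0\Lambda}\big)^k=o(Z_{n-1}),
\]
by \eqref{eq:avg}. Applying Lemma \ref{lem:cp} at the intensity $2\la$, we see that those with more than $C_1\delta\la$ points in these layers have weight at most $Z_{n-1-k}2^{-C_1\delta\la}e^{Ck\Lambda}$. This is also $o(Z_{n-1})$ if $C_1=C_1(K)$ is large.

Hence there are $j\in[n-k,n-1]$ and a rich $D$ such that the following family $\mathcal G$ has weight at least $Z_{n-1}/(2k\#\cN)$. It consists of the configurations with at most $n-1$ layers, whose $j$-th layer belongs to $\cF_D$, and which have at most $C_1\delta\la$ points in later layers.

\step{Step 2. Inserting a second such layer.}
Place the origin at the centre of a ball of radius $r_0$ in $D$. Put $\xi=A\la^{-\ga}/r_0$ and $\theta=1-3\xi$. Comparing support functions gives
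\[
(1-\xi)D\subset\conv Y\subset(1+\xi)D\quad\text{for all }Y\in\cF_D,
\]
and we have $\theta(1+\xi)<1-\xi$. Write $X\in\mathcal G$ as $X'\cup X''$, where $X'$ consists of the first $j$ layers. For $Y\in\cF_D$, the layers of
\[
X'\cup\theta Y\cup\theta^2X''
\]
are those of $X'$, then $\theta Y$, then those of $\theta^2X''$. So this set has at most $n$ layers, and it determines $X$ and $Y$. The Jacobian of the transformation is $\theta^{d\#Y+2d\#X''}$.

We keep only the sets $Y$ with $\#Y\le\delta\la$. This discards a weight of at most $2^{-\delta\la}e^{C\Lambda}\le1$. We obtain
\[
Z_n\ge\frac{Z_{n-1}}{2k\#\cN}\,\big(e^{2c_0\Lambda}-1\big)\exp(-CA\delta\Lambda/r_0).
\]
The constants $c_0$, $A$, $r_0$ and $C$ do not depend on $\delta$. Taking $\delta$ small proves \eqref{eq:one}.

\step{Step 3. The last layer.}
By \eqref{eq:one}, $\P(L_\la<n\mid L_\la\le n)\le e^{-c_0\Lambda}$. Removing the last of $n$ layers leaves a set with $n-1$ layers. So for every family $\cF$ of nonempty sets in convex position,
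\begin{equation}\label{eq:last}
\P(\text{the $n$-th layer belongs to }\cF\mid L_\la\le n)\le\frac{Z_{n-1}Z(\cF)}{Z_n}\le e^{-c_0\Lambda}Z(\cF).
\end{equation}
We bound three such weights by Lemma \ref{lem:cp}. A convex subset of $K$ of volume at most $c$ lies in one of finitely many convex bodies of volume at most $2c$. So the sets whose hull has volume at most $c$ have weight $O(\exp(Cc^{1-\ga}\Lambda))$. The sets with at most $c\Lambda$ points have weight at most $s^{-c\Lambda}\exp(Cs^{1-\ga}\Lambda)$ for any $0<s<1$, by comparison with the intensity $s\la$. We take $s=c$. Finally, the sets with at least $\Lambda/c$ points have weight at most $2^{-\Lambda/c}e^{C\Lambda}$. For small $c$, each of these weights is at most $e^{c_0\Lambda/2}$, and \eqref{eq:last} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The following questions are not settled here.
\begin{itemize}
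\item \textit{The function $\fs$.} We have no closed formula for $\fs$ beyond $\rho$. Theorem \ref{thm:ldp} characterizes $1/\alpha$ as the largest fixed point of $\fs$, but it does not decide whether $\alpha=4/3$ in the plane, as the simulations in \cite{CS} suggest. We also do not know whether the quadratic bound in \eqref{eq:crit} has the right order.
\item \textit{The conditioned shape.} By Theorems \ref{thm:ldp} and \ref{thm:layers}, the onion conditioned on $\{L_\la\le T\la^\ga\}$ concentrates near the minimizers defining $W_K(T)$. We have not proved that the minimizer is unique, or that its layers are smooth.
\item \textit{Fixed sample size.} For $N$ independent uniform points in a body of unit volume, conditioning the Poisson process on its cardinality bounds the probability of at most $TN^\ga$ layers by $e^{-NW_K(T)+o(N)}$. Finding the exact rate requires keeping track of the number of points in each cell.
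\item \textit{Isoperimetry at finite intensity.} By Theorem \ref{thm:layers}, ellipsoids make a small number of layers most likely on the exponential scale. For a single layer this is an exact inequality \cite{Ell}. Is $L_\la$ stochastically smallest for ellipsoids of given volume, at every intensity?
\item \textit{Monotonicity.} Calka and Quilan \cite{CQ} expect the limiting mean size of the $n$-th layer in the ball to decrease with $n$. Lemma \ref{lem:prek} shows that flattening the initial and target surfaces favours fast peeling, which points in that direction. It does not compare consecutive layers.
\end{itemize}

\end{document}
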